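\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fex}{\mathcal{F}_p^{\mathrm{ex}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\DeclareMathOperator{\tr}{tr}

\title{The minimax rate for exchangeable log-concave density estimation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far permutation symmetry reduces the curse of dimensionality in log-concave density estimation. Given $n$ observations from an exchangeable log-concave density on $\R^p$, where $\log n\le p/\log^2(ep)$, the minimax risk under both $L_1$ and squared Hellinger loss is $\min\{1,p^{1/2}/\log^{5/2}(en)\}$, up to universal constants. Thus $\exp\{\Theta(p^{1/5})\}$ observations are necessary and sufficient for a small fixed error, compared with at least $e^{cp}$ in the absence of symmetry. The same rate holds for homothetic log-concave densities whose super-level set is an unknown permutation-invariant convex body, and for uniform distributions on the unit balls of symmetric norms. Maximum likelihood does not attain it, and requires at least $\exp(cp^{1/3})$ observations. The upper bound comes from a metric entropy estimate for Schur-concave densities, which we prove by means of a chain rule for von Neumann entropy.
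\end{abstract}

\section{Introduction}

Log-concavity allows a multivariate density to be estimated without a parametric model or a choice of bandwidth \citep{CSS,Sam}, but it does not protect against high dimension. \citet{KS} showed that for $p\ge2$ the minimax squared Hellinger risk over the class $\mathcal{F}_p$ of upper semi-continuous log-concave densities on $\R^p$ is at least of order $n^{-2/(p+1)}$. \citet{KDR} proved this with a universal constant, even for uniform distributions on convex bodies, improving a bound of \citet{GR}. A small fixed error therefore requires $e^{cp}$ observations.

\citet{XS} proposed to overcome this by combining log-concavity with symmetry. They studied homothetic densities, whose super-level sets are dilates of one convex body $K$. They obtained a risk of order $n^{-4/5}$ when $K$ is known, and bounds polynomial in $p$ when $K$ is known up to a positive definite transformation. When $K$ is unknown, however, the model contains all uniform distributions on convex bodies, and the exponential lower bound applies. This leaves a basic question: can symmetry remove the exponential cost when the shape of the density is unknown and the problem does not reduce to one of lower dimension?

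We answer this question for exchangeability, the symmetry most often assumed in statistics. Let $\Fex$ denote the set of $f\in\mathcal{F}_p$ that are invariant under permutations of the coordinates. The group is finite, so these densities are still functions of $p$ variables, and we assume nothing about their smoothness, support or covariance beyond this invariance. Our main result (Theorem~\ref{Thm:Main}) is that, with universal constants,
\begin{equation}\label{Eq:Rate}
\inf_{\tilde f_n}\sup_{f_0\in\Fex}\E\dH^2(\tilde f_n,f_0)\asymp\inf_{\tilde f_n}\sup_{f_0\in\Fex}\E\|\tilde f_n-f_0\|_1\asymp\epsilon_{n,p}:=\min\biggl\{1,\frac{p^{1/2}}{\log^{5/2}(en)}\biggr\}
\end{equation}
whenever
\begin{equation}\label{Eq:Range}
p\ge2\quad\text{and}\quad\log n\le p/\log^2(ep).
\end{equation}
This range covers all errors from a small constant down to order $p^{-2}\log^5p$. In particular, the sample size needed for a small fixed error is $\exp\{\Theta(p^{1/5})\}$. The rate is unchanged if the density is also homothetic, with an unknown permutation-invariant $K$.

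The exponents can be understood as follows. Sort the coordinates of an observation and divide them into $k$ blocks. For a standard Gaussian vector, a typical block has width of order $1/k$, its partial sums fluctuate by $(p/k)^{1/2}/k$, and the partial derivatives of the log-density vary by $1/k$ across it. If the end points and the sum of the block are fixed, then resampling its contents changes the log-density by about $p^{1/2}k^{-5/2}$. We prove that a bound of this type holds on average for every exchangeable log-concave density. It turns out that the problem at this accuracy is as hard as a nonparametric problem in $k$ variables, and setting $k\asymp\log n$ gives~\eqref{Eq:Rate}.

In Section~\ref{Sec:Basic}, we embed the model in a class of Schur-concave densities. Section~\ref{Sec:Entropy} contains the main technical result, a bound on the metric entropy of that class (Theorem~\ref{Thm:Entropy}). In Section~\ref{Sec:Risk}, we deduce the upper bound in~\eqref{Eq:Rate} and give a matching lower bound. We also show that the maximum likelihood estimator has worst-case risk at least of order $\min\{1,p^{1/2}/\log^{3/2}(en)\}$ (Theorem~\ref{Thm:MLE}), so that the sample size it needs is superpolynomial in the optimal one. Proofs and auxiliary results are given in the supplementary sections, whose labels begin with `S'.

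Gains from invariance in smoothness-based problems have been studied by \citet{BVB}, \citet{CKRZ} and \citet{TJ}. In that work, a finite group leaves the exponent of the rate unchanged and, in large samples, multiplies the effective sample size by its order. Applied formally here, this principle suggests a risk of $(p!\,n)^{-2/(p+1)}\asymp p^{-2}$. This agrees with~\eqref{Eq:Rate}, up to logarithmic factors, only at the upper end of the range~\eqref{Eq:Range}. \citet{ANNRW} use nets of sorted vectors to approximate symmetric norms within a constant factor. Approximating a unit ball in total variation by such a route would need a factor $1+O(1/p)$, for which their bounds are superexponential. Our upper bound draws on the idea that a small total influence or surface area forces spectral concentration \citep{BT,KOS}. It is also related in spirit to the theory of measures with gradients of low complexity \citep{CD,Eld}, which gives approximations in entropy or transportation distance. The lower bound removes exponentially many small caps from a convex body, as in \citet{KDR}, but does so in the space of suitable statistics of the sorted vector.

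\textbf{Notation}: We write $[p]:=\{1,\ldots,p\}$. The letters $c$ and $C$ denote positive universal constants that may change from line to line; $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_q$ is the $\ell_q$ or $L_q$ norm. We put $\dH^2(f,g):=\int(f^{1/2}-g^{1/2})^2$, so that $\dH^2(f,g)\le\|f-g\|_1$. For a convex body $K$ with the origin in its interior, $\|\cdot\|_K$ is its Minkowski functional. The observations $X_1,\ldots,X_n$ are independent with density $f_0$, and estimators take values in the set of densities. Finally, $H(\epsilon,\mathcal{G})$ is the logarithm of the smallest size of an $\epsilon$-net of $\mathcal{G}$ in $L_1$.

\section{Exchangeability and Schur-concavity}\label{Sec:Basic}

A function $f$ on $\R^p$ is \emph{Schur-concave} if $f(x)\ge f(y)$ whenever $x$ lies in the convex hull of the coordinate permutations of $y$. Such a function is permutation-invariant, so it is determined almost everywhere by its restriction to
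\[
\cC:=\{x\in\R^p:x_1<\cdots<x_p\}.
\]
We write $\lambda$ for $p!$ times Lebesgue measure on $\cC$. Moving two coordinates towards each other, with their sum fixed, cannot decrease $f$. Hence, if $f$ is continuously differentiable,
\begin{equation}\label{Eq:Schur}
\partial_1f\ge\partial_2f\ge\cdots\ge\partial_pf\quad\text{on the closure of }\cC.
\end{equation}

\begin{definition}
For $L\ge1$, let $\mathcal{S}_p(L)$ be the set of Schur-concave densities $f$ on $\R^p$ such that $\int\|x\|f(x)\,dx\le L$ and $\|f(\cdot+u)-f\|_1\le L\|u\|$ for every $u\in\R^p$.
\end{definition}

The second condition is a form of the shift-invariance of \citet{DLS}, and it allows discontinuities. The two conditions serve only to fix location and scale roughly, and $L$ will be allowed to grow superpolynomially in $p$.

\begin{proposition}\label{Prop:Basic}
(i) If $f\in\Fex$ has a mean of norm at most $A^2$ and its covariance matrix has all eigenvalues in $[A^{-2},A^2]$, where $A\ge1$, then $f\in\mathcal{S}_p(CpA^2)$.

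(ii) Every $f\in\mathcal{S}_p(L)$ is an $L_1$-limit of smooth Schur-concave densities $g$ satisfying $\int\|x\|g(x)\,dx\le2L$ and $\max_i\|\partial_ig\|_1\le L$.
\end{proposition}

For the lower bounds we use a much smaller class. A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Let $\mathcal{U}_p\subseteq\Fex$ be the set of uniform densities on the closed unit balls of symmetric norms.

\section{Metric entropy of Schur-concave densities}\label{Sec:Entropy}

\begin{theorem}\label{Thm:Entropy}
For $p\ge2$, $L\ge1$ and $\epsilon\in(0,1]$, we have $H\bigl(\epsilon,\mathcal{S}_p(L)\bigr)\le e^{C\kappa}$, where
\[
\kappa:=\frac{p^{1/5}}{\epsilon^{2/5}}+\frac{\log^{1/2}(ep)}{\epsilon^{1/2}}+\log(ep)\log\frac{epL}{\epsilon}.
\]
\end{theorem}

The proof has two ingredients. The first measures how strongly a Schur-concave density can depend on a block of order statistics. The second converts this information into a bound on dimension.

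\subsection{The influence of a block of order statistics}

For each integer $\ell\ge0$ such that $b:=(p+1)2^{-\ell}>2$, the \emph{nodes} at level $\ell$ are the pairs
\[
I=(i_-,i_+):=\bigl(\lfloor tb\rfloor,\lfloor(t+1)b\rfloor\bigr),\qquad t=0,\ldots,2^\ell-1.
\]
A node is \emph{outer} if $t\in\{0,2^\ell-1\}$, and \emph{inner} otherwise. We divide the inner nodes at level $\ell$ into \emph{groups}: for each $j=0,\ldots,\ell-2$, one group consists of the nodes with $2^j\le t<2^{j+1}$, and another of those with $2^j\le2^\ell-1-t<2^{j+1}$. These two groups are said to have \emph{parameters} $(b,m)$, where $m:=2^jb$, and each contains $m/b$ nodes. Let $\cI$ consist of all nodes together with one further symbol $*$, which we also call outer.

Fix $R>0$. For a continuously differentiable Schur-concave density $f$, define the \emph{influence} of $I\in\cI$ by
\[
\alpha_I(f):=\begin{cases}
b^{1/2}\int_{\cC}(x_{i_+}-x_{i_-})(\partial_{i_-}f-\partial_{i_+}f)\,d\lambda&\text{if $I$ is inner,}\\[2pt]
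Rp^{1/2}\int_{\cC}\max_i|\partial_if|\,d\lambda&\text{if $I$ is outer.}
\end{cases}
\]

\begin{proposition}\label{Prop:Influence}
For such an $f$, the average of $\alpha_I(f)$ over a group with parameters $(b,m)$ is at most $Cb^{3/2}\{b+\log(ep)\}/m^2$.
\end{proposition}

When $m\asymp p$ and $b\asymp p/k\ge\log p$, this is the quantity $p^{1/2}k^{-5/2}$ from the introduction.

\subsection{From influence to dimension}

Let $\cC_R:=\cC\cap(-R,R)^p$. Given $0<y_0<\cdots<y_T$, define the \emph{layers} of $f$ to be the functions
\begin{equation}\label{Eq:Layers}
F_t:=\frac{\min(f,y_t)-\min(f,y_{t-1})}{(y_t-y_{t-1})^{1/2}},\qquad t\in[T],
\end{equation}
restricted to $\cC_R$. Put $h(a):=a^{3/4}$ for $0<a<1$ and $h(a):=\log(ea)$ for $a\ge1$. By a quadratic form we mean a map into $[0,\infty]$ that is finite on a linear subspace, is given there by a symmetric bilinear form, and is infinite elsewhere.

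\begin{proposition}\label{Prop:Form}
For any positive numbers $(a_I)_{I\in\cI}$, there is a quadratic form $\cE$ on $L_2(\cC_R,\lambda)$ with the following properties.

(i) If $\Psi_1,\ldots,\Psi_N$ are orthonormal, then
\[
\log N\le C\sum_{I\in\cI}h(a_I)+\frac1N\sum_{j=1}^N\cE(\Psi_j).
\]

(ii) If $F_1,\ldots,F_T$ are the layers of a continuously differentiable Schur-concave density $f$, then
\[
\sum_{t=1}^T\cE(F_t)\lesssim\sum_{I\in\cI}\frac{h(a_I)}{a_I}\alpha_I(f).
\]
\end{proposition}

\begin{remark}
To prove this, we reveal a point of $\cC_R$ two numbers at a time: the median of a block, and the sum of its lower half. These successive statistics are dependent, so there is no tensor product basis in which to count the low frequencies. Instead, we follow the von Neumann entropy of the conditional Gram matrix of $\Psi_1,\ldots,\Psi_N$. This allows a different coupling of the conditional distributions at each step, and it loses no logarithmic factor in the leading term of $\kappa$.
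\end{remark}

\section{Risk bounds}\label{Sec:Risk}

\subsection{The minimax rate}

Theorem~\ref{Thm:Entropy} yields an oracle inequality for a minimum distance estimator.

\begin{proposition}\label{Prop:Oracle}
There is a universal constant $c_1>0$ such that, if~\eqref{Eq:Range} holds and $1\le L\le n^{c_1/\log(ep)}$, then some estimator $\hat f_n$ satisfies
\[
\E\|\hat f_n-f_0\|_1\le3\inf_{f\in\mathcal{S}_p(L)}\|f-f_0\|_1+C\epsilon_{n,p}
\]
for every density $f_0$ on $\R^p$.
\end{proposition}

Since $\mathcal{S}_p(L)$ is convex, this also covers arbitrary mixtures of the densities in Proposition~\ref{Prop:Basic}(i). For a single log-concave density, two observations suffice to fix the location and scale, and we obtain our main result.

\begin{theorem}\label{Thm:Main}
There are universal constants $c,C>0$ such that, if~\eqref{Eq:Range} holds and $\mathcal{U}_p\subseteq\mathcal{G}\subseteq\Fex$, then
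\[
c\,\epsilon_{n,p}\le\inf_{\tilde f_n}\sup_{f_0\in\mathcal{G}}\E\dH^2(\tilde f_n,f_0)\le\inf_{\tilde f_n}\sup_{f_0\in\mathcal{G}}\E\|\tilde f_n-f_0\|_1\le C\epsilon_{n,p}.
\]
\end{theorem}

Solving for $n$ gives the sample complexity.

\begin{corollary}
For $\mathcal{G}$ as in Theorem~\ref{Thm:Main} and either loss, let $n_p(\delta)$ be the least $n$ for which the minimax risk is at most $\delta$. If $Cp^{-2}\log^5(ep)\le\delta\le c$, then $\log n_p(\delta)\asymp p^{1/5}\delta^{-2/5}$.
\end{corollary}

\begin{remark}
We may take $\mathcal{G}$ to be the class of homothetic densities $e^{\phi(\|\cdot\|_K)}\in\mathcal{F}_p$ in which both the decreasing concave generator $\phi$ and the permutation-invariant convex body $K$ are unknown. Thus homotheticity brings no further improvement in the worst case. Since the lower bound holds over $\mathcal{U}_p$, neither does invariance under sign changes.
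\end{remark}

\subsection{Suboptimality of maximum likelihood}

Let $C_n$ be the convex hull of all signed permutations of $X_1,\ldots,X_n$. Restricting a density to $C_n$ and renormalising increases its likelihood, so any maximum likelihood estimator over $\Fex$ or $\mathcal{U}_p$ is supported in $C_n$. The same is true of the ordinary log-concave maximum likelihood estimator applied to data augmented by permutations or sign changes.

\begin{theorem}\label{Thm:MLE}
If~\eqref{Eq:Range} holds, then there exists $f_0\in\mathcal{U}_p$ such that every estimator $\hat f_n$ supported in $C_n$ satisfies
\[
\E\dH^2(\hat f_n,f_0)\gtrsim\min\biggl\{1,\frac{p^{1/2}}{\log^{3/2}(en)}\biggr\}.
\]
If $p\to\infty$ and $\log n=o(p^{1/3})$, then this risk converges to its largest possible value of $2$.
\end{theorem}

For example, when $\log n\asymp p^{1/4}$, the minimax risk is of order $p^{-1/8}$, while the maximum likelihood estimator can be asymptotically singular with respect to the truth.

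\begin{remark}
The estimator in Proposition~\ref{Prop:Oracle} searches over a net, and we make no claim about its computational cost. It remains open whether the rate can be attained in time polynomial in $n$ and $p$, and whether some other finite group of orthogonal transformations can improve on the exponent $1/5$.
\end{remark}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{theorem}{0}
\def\thesection{S\arabic{section}}
\def\theequation{S\arabic{equation}}
\def\thetheorem{S\arabic{theorem}}

\begin{center}\Large Supplementary material\end{center}

\section{Proofs from Section~\ref{Sec:Basic}}

\begin{proof}[Proof of Proposition~\ref{Prop:Basic}]
(i) The super-level sets of $f$ are convex and permutation-invariant, so $f$ is Schur-concave. Also $\int\|x\|f\le A^2+p^{1/2}A$. By an affine change of variables, it remains to show that $\|g(\cdot+u)-g\|_1\lesssim p\|u\|$ for every isotropic $g\in\mathcal{F}_p$. By \citet[Theorem~5.14(a),(b)]{LV}, we have $g(z)\ge e^{-Cp}\|g\|_\infty$ when $\|z\|\le1/9$. For such $z$ and $t\in(0,1)$, log-concavity gives
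\[
g(y+tz)\ge g\bigl(y/(1-t)\bigr)^{1-t}g(z)^t\ge e^{-Cpt}g\bigl(y/(1-t)\bigr).
\]
The right-hand side does not depend on $z$, and its integral is $e^{-Cpt}(1-t)^p\ge1-(C+1)pt$. It is a common minorant of $g(\cdot+tz)$ and $g$, so $\|g(\cdot+tz)-g\|_1\lesssim pt$. This proves the claim for $\|u\|<1/9$, and it is trivial for other $u$.

(ii) Convolve $f$ with a centred spherical Gaussian density of small variance. A convolution of Schur-concave densities is Schur-concave \citep{MO}. The bound on translates is preserved by convolution, and Fatou's lemma turns it into the bound on the partial derivatives.
\end{proof}

\section{Proofs from Section~\ref{Sec:Entropy}}

\begin{proof}[Proof of Theorem~\ref{Thm:Entropy}]
Put $R:=2L/\epsilon$. Apply Proposition~\ref{Prop:Form} with $a_I:=Rp^{3/2}L/\epsilon$ for outer $I$, and with
\[
a_I:=\frac{b^{5/2}}{m^2\epsilon}+\frac{b^{3/2}m_0^2}{m^2},\qquad\text{where }m_0^2:=\frac{\log(ep)}{\epsilon},
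\]
for $I$ in a group with parameters $(b,m)$. We first claim that
\begin{equation}\label{Eq:Sum}
\sum_{I\in\cI}h(a_I)\lesssim\kappa.
\end{equation}
There are at most $C\log(ep)$ outer elements, and they contribute the last term of $\kappa$. For the inner nodes, note that $h\le3\bar h$, where $\bar h(a):=\min(a^{1/3},a^{3/4})$ is concave and hence subadditive. Both $b$ and $m$ range over geometric progressions of ratio $2$ in $[2,p+1]$. For $q\in\{3/2,5/2\}$ we have $q/3<1<3q/4$, so summing two geometric series gives
\begin{equation}\label{Eq:Geometric}
\sum_b\frac mb\,\bar h\bigl((b/\beta)^q\bigr)\lesssim\frac m\beta\qquad\text{for every }\beta>0.
\end{equation}
Taking $\beta=(m^2\epsilon)^{2/5}$, we find that the first summand of $a_I$ contributes at most a constant multiple of $\sum_mm^{1/5}\epsilon^{-2/5}\lesssim p^{1/5}\epsilon^{-2/5}$. For the second summand, use~\eqref{Eq:Geometric} with $\beta=(m/m_0)^{4/3}$ when $m\ge m_0$, and use $\bar h(a)\le a^{1/3}$ when $m<m_0$. Its contribution is at most a constant multiple of
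\[
\sum_{m\ge m_0}m_0^{4/3}m^{-1/3}+\sum_{m<m_0}m^{1/3}m_0^{2/3}\sum_bb^{-1/2}\lesssim m_0.
\]
This proves~\eqref{Eq:Sum}.

Now let $f$ be a smooth density with the properties in Proposition~\ref{Prop:Basic}(ii). Set $y_t:=\epsilon(2R)^{-p}(1+\epsilon)^t$, and let $T$ be the first index with $y_T\ge(L/\epsilon)^p$, so that $\log T\lesssim\kappa$. For outer $I$ we have $\alpha_I(f)\le\epsilon a_I$. By Proposition~\ref{Prop:Influence}, the same bound holds up to a constant on average over each group, and $a_I$ is constant on groups. Proposition~\ref{Prop:Form}(ii) and~\eqref{Eq:Sum} therefore show that the layers of $f$ satisfy
\begin{equation}\label{Eq:Energy}
\sum_{t=1}^T\cE(F_t)\lesssim\epsilon\kappa.
\end{equation}

We next relate layers to the $L_1$ distance. The numbers $F_t(x)$ are the coefficients of $\mathbf{1}_{(0,f(x))}\in L_2(0,\infty)$ with respect to the normalised indicators of the intervals $(y_{t-1},y_t)$. Thus $\sum_t\|F_t\|_2^2\le1$. The component of $\mathbf{1}_{(0,f(x))}$ orthogonal to these indicators has squared norm at most
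\[
y_0+\epsilon f(x)+f(x)\mathbf{1}_{\{f(x)>y_T\}}.
\]
The Gagliardo--Nirenberg inequality gives $\|f\|_{p/(p-1)}\le\prod_i\|\partial_if\|_1^{1/p}\le L$, so $\int_{\{f>y_T\}}f\le(L^p/y_T)^{1/(p-1)}\le\epsilon$. The last display therefore has integral at most $3\epsilon$ over $(\cC_R,\lambda)$. Moreover, $f$ has mass at most $\epsilon$ outside $(-R,R)^p$. If $f'$ is another such density, with layers $F_t'$, then the identity $|f(x)-f'(x)|=\|\mathbf{1}_{(0,f(x))}-\mathbf{1}_{(0,f'(x))}\|_2^2$ yields
\begin{equation}\label{Eq:Lift}
\|f-f'\|_1\le14\epsilon+\sum_{t=1}^T\|F_t-F_t'\|_2^2.
\end{equation}

Consider $M$ elements of $\mathcal{S}_p(L)$ whose pairwise $L_1$ distances exceed $C_1\epsilon$, where $C_1$ is a large universal constant. By Proposition~\ref{Prop:Basic}(ii), we may replace them by smooth densities as above. Their layers span a finite-dimensional space, on which $\cE$ is finite. Diagonalise $\cE$ on this space, and let $V$ be the span of the eigenvectors with eigenvalue at most $\kappa$. Then $\dim V\le e^{C\kappa}$, by Proposition~\ref{Prop:Form}(i) and~\eqref{Eq:Sum}. By~\eqref{Eq:Energy}, each of our densities satisfies
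\[
\sum_t\operatorname{dist}^2(F_t,V)\le\kappa^{-1}\sum_t\cE(F_t)\lesssim\epsilon.
\]
If $C_1$ is large enough, it follows from~\eqref{Eq:Lift} that the projections of the $M$ vectors $(F_t)_{t\in[T]}$ onto $V^T$ are $\epsilon^{1/2}$-separated. They lie in the unit ball, so
\[
\log M\le T\dim(V)\log(3\epsilon^{-1/2})\le e^{C\kappa}.
\]
A maximal separated set is a net, and replacing $\epsilon$ with $\epsilon/C_1$ changes $\kappa$ by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Influence}]
Parametrise $\cC$ by the mean of $x$ and the spacings $s_i:=x_{i+1}-x_i>0$, for $i\in[p-1]$. The Jacobian is constant. In these coordinates, $\partial/\partial s_i$ is differentiation along the vector whose first $i$ entries are $-(p-i)/p$ and whose other entries are $i/p$. Put $D_j:=\partial_jf-\partial_{j+1}f$, which is non-negative by~\eqref{Eq:Schur}. Summation by parts gives
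\[
-\frac{\partial f}{\partial s_i}=\sum_{j=1}^{p-1}G(i,j)D_j,\qquad G(i,j):=\frac{\min(i,j)\{p-\max(i,j)\}}{p}.
\]

Fix a group of $J=m/b$ nodes; sums and maxima over $I$ below refer to this group. The sets $N_I:=\{i_-,\ldots,i_+-1\}$ are disjoint, and each has at most $b+1$ elements. Their union $N$ is contained in $[m/2,p/2]$ or in $[p/2,p-m]$, so $G\ge m/4$ on $N\times N$. Writing $D:=\sum_{j\in N}D_j$, we obtain $-\partial f/\partial s_i\ge mD/4$ for every $i\in N$.

Let $r_I:=\sum_{i\in N_I}s_i=x_{i_+}-x_{i_-}$, let $q:=\log(eJ)$, and let $\pi_I:=r_I^q/\sum_{I'}r_{I'}^q$. By H\"older's inequality,
\[
\sum_I\pi_Ir_I\ge\Bigl(\frac1J\sum_Ir_I^q\Bigr)^{1/q}\ge e^{-1}\max_Ir_I.
\]
For $i\in N_I$, the function $s_i\pi_I$ is increasing in $s_i$ and vanishes at $s_i=0$. We integrate by parts in $s_i$ over $(0,A)$, discard the non-positive boundary term at $A$, and let $A\to\infty$. This gives
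\begin{align*}
\frac m{4e}\int_{\cC}D\max_Ir_I\,d\lambda
&\le\sum_I\sum_{i\in N_I}\int_{\cC}s_i\pi_I\Bigl(-\frac{\partial f}{\partial s_i}\Bigr)d\lambda
\le\sum_I\sum_{i\in N_I}\int_{\cC}f\,\frac{\partial(s_i\pi_I)}{\partial s_i}\,d\lambda\\
&=\int_{\cC}f\sum_I\bigl\{|N_I|\pi_I+q\pi_I(1-\pi_I)\bigr\}\,d\lambda\le b+1+q.
\end{align*}
Finally, $\sum_I\alpha_I(f)\le b^{1/2}\int_{\cC}D\max_Ir_I\,d\lambda$, and the result follows on dividing by $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Form}]
Let $Y$ be uniformly distributed on $\cC_R$, and put $Y_0:=-R$ and $Y_{p+1}:=R$. We use the distributions $Q_{d,\sigma}$ and the monotone processes $U$ of Lemma~\ref{Lem:Efron}.

\emph{A filtration.} At step $*$, reveal $\sum_{i=1}^pY_i$. Then go through the nodes in order of increasing level. At the node $I=(\lfloor tb\rfloor,\lfloor(t+1)b\rfloor)$, put $i_0:=\lfloor(t+1/2)b\rfloor$, and reveal $Y_{i_0}$ and $\sum_{i_-<i<i_0}Y_i$. Write
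\[
d:=i_+-i_--1,\qquad d_1:=i_0-i_--1,\qquad d_2:=i_+-i_0-1.
\]
Then $d_1,d_2\ge0$, $|d_1-d_2|\le1$ and $d\le\min(b,p)$.

At every stage after $*$, the information revealed consists of certain coordinates of $Y$, including $Y_0$ and $Y_{p+1}$, and the sum of each block of coordinates lying between two consecutive ones. A step with $d=1$ reveals nothing new, and we omit it. At the end, every block has at most one element, so $Y$ is determined. At each stage, the conditional distribution of $Y$ is uniform on a product of polytopes, one for each block. In particular, just before step $I$, the block $(Y_i)_{i_-<i<i_+}$ is conditionally independent of the other coordinates. It is distributed as the increasing rearrangement of $(Y_{i_-}+r\xi_j)_{j\in[d]}$, where $r:=Y_{i_+}-Y_{i_-}$, where $\xi\sim Q_{d,\sigma}$, and where $r$ and $\sigma$ are known.

\emph{A coupling for each step.} Condition on the information available before step $I$. The step reveals $\mu:=\xi_{(d_1+1)}$ and $\tau:=\sum_{j\le d_1}\xi_{(j)}$, or equivalently $Z:=d^{-1/2}(d\mu,\tau)$. The conditional distribution $\nu$ of $Z$ is a linear image of the uniform distribution on a polytope, so it is log-concave. It satisfies~\eqref{Eq:Tail} by Lemma~\ref{Lem:Tail}.

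Let $\omega$ consist of the coordinates of $Y$ outside the block, together with independent monotone processes $U$ and $U'$ in dimensions $d_1$ and $d_2$. Thus $\omega$ is independent of $Z$. For $z=d^{-1/2}(d\mu,\tau)$ in the relative interior of the support of $\nu$, put $\tau':=d_2-\sigma+\mu+\tau$ and
\[
\xi(z,\omega):=\Bigl(\mu\,U(\tau/\mu),\ \mu,\ \mathbf{1}-(1-\mu)\,U'\bigl(\tau'/(1-\mu)\bigr)\Bigr),
\]
omitting any empty part. Let $Y(z,\omega)$ be obtained by filling the block with the increasing rearrangement of $Y_{i_-}\mathbf{1}+r\xi(z,\omega)$. Then $Y(z,\omega)$ has the conditional distribution of $Y$ given $Z=z$. By~\eqref{Eq:Lipschitz}, changing $(\mu,\tau)$ by $(\Delta\mu,\Delta\tau)$ changes $\xi(z,\omega)$ by at most $2d|\Delta\mu|+2|\Delta\tau|$ in $\ell_1$. Since sorting is an $\ell_1$-contraction,
\[
\|Y(z,\omega)-Y(z',\omega)\|_1\le3d^{1/2}r\|z-z'\|,
\]
and $Y(\cdot,\omega)$ extends continuously to the support of $\nu$.

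For step $*$, take $d:=p$, $r:=2R$ and $Z:=\bigl(p^{-1/2}\sum_{i=1}^p(Y_i+R)/r,\,0\bigr)$, and let $Y(z,\omega)$ be the increasing rearrangement of $-R\mathbf{1}+rU(p^{1/2}z_1)$. The same conclusions hold, with~\eqref{Eq:Tail} now following from Hoeffding's inequality.

When $I$ is inner, $Y(z,\omega)-Y(z',\omega)$ is supported on the block and its entries sum to zero. In view of~\eqref{Eq:Schur}, the local Lipschitz constant of $z\mapsto f(Y(z,\omega))$ therefore satisfies
\begin{equation}\label{Eq:Gradient}
\bigl|\nabla_zf(Y(z,\omega))\bigr|\le\begin{cases}3b^{1/2}r\,(\partial_{i_-}f-\partial_{i_+}f)(Y(z,\omega))&\text{if $I$ is inner,}\\6Rp^{1/2}\max_i|\partial_if(Y(z,\omega))|&\text{if $I$ is outer.}\end{cases}
\end{equation}

\emph{The quadratic form.} With $\cE_{\nu,a}$ as in Lemma~\ref{Lem:Planar}, define
\[
\cE_I(F):=\lambda(\cC_R)\,\E\,\cE_{\nu,a_I}\bigl(F(Y(\cdot,\omega))\bigr),\qquad\cE:=\sum_I\cE_I.
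\]
Here the expectation is over $\omega$ and the information available before step $I$, and the sum is over the steps that were not omitted. All of the objects involved depend measurably on that information.

To prove (i), let $\Psi:=(\Psi_1,\ldots,\Psi_N)^\top$. At each stage, let $A$ be $\lambda(\cC_R)$ times the conditional expectation of $\Psi(Y)\Psi(Y)^\top$, so that $\E\tr A=N$. Initially $A$ is the identity matrix, and the entropy defined in~\eqref{Eq:VN} is $S(A)=N\log N$. At the end, $A$ has rank at most one, and $S(A)=0$. By Lemmas~\ref{Lem:Planar}(i) and~\ref{Lem:Chain}, applied conditionally, step $I$ decreases $\E S(A)$ by at most $CNh(a_I)+\sum_j\cE_I(\Psi_j)$. Summing over the steps gives (i).

To prove (ii), let $\Delta_t:=y_t-y_{t-1}$. We have $\|F_t\|_\infty\le\Delta_t^{1/2}$ and, writing $Y=Y(z,\omega)$,
\[
|\nabla_zF_t(Y)|\le\Delta_t^{-1/2}\mathbf{1}_{\{y_{t-1}\le f(Y)\le y_t\}}|\nabla_zf(Y)|.
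\]
Hence $\sum_t\|F_t\|_\infty|\nabla_zF_t(Y)|\le2|\nabla_zf(Y)|$. Since $Y(Z,\omega)$ is unconditionally uniform on $\cC_R$, Lemma~\ref{Lem:Planar}(ii) and~\eqref{Eq:Gradient} give $\sum_t\cE_I(F_t)\lesssim\alpha_I(f)h(a_I)/a_I$.
\end{proof}

\section{Proofs from Section~\ref{Sec:Risk}}

We use below the fact that a univariate log-concave density with variance $1$ is bounded by $1$ \citep[Lemma~5.5]{LV}.

\begin{proof}[Proof of Proposition~\ref{Prop:Oracle}]
Let $\epsilon:=C_1\epsilon_{n,p}$ for a large universal constant $C_1$. We may assume that $\epsilon\le1$, as the result is otherwise trivial. Then $p^{1/5}\epsilon^{-2/5}=C_1^{-2/5}\log(en)$ and, by~\eqref{Eq:Range},
\[
\frac{\log^{1/2}(ep)}{\epsilon^{1/2}}=\frac{\log(en)}{C_1^{1/2}}\biggl\{\frac{\log(en)\log^2(ep)}{p}\biggr\}^{1/4}\lesssim\frac{\log(en)}{C_1^{1/2}}.
\]
Also $\log(ep)\log(ep/\epsilon)\lesssim p^{1/5}\epsilon^{-2/5}$. Thus $\kappa\lesssim(C_1^{-2/5}+c_1)\log(en)$. For suitable $C_1$ and $c_1$, Theorem~\ref{Thm:Entropy} provides an $\epsilon$-net $f_1,\ldots,f_M$ of $\mathcal{S}_p(L)$ with $\log M\le(en)^{1/2}$. For any $M$ densities and any $f_0$, the minimum distance estimator of \citet{Yat} satisfies
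\[
\E\|\hat f_n-f_0\|_1\le3\min_j\|f_j-f_0\|_1+C\{\log(eM)/n\}^{1/2};
\]
see \citet[Chapters~6 and~7]{DL}. The result follows because $n^{-1/4}\lesssim\epsilon_{n,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
\emph{Upper bound.} We may assume that $\epsilon:=\epsilon_{n,p}$ is smaller than a suitable universal constant. Let $\Pi:=\mathbf{1}\mathbf{1}^\top/p$. The mean of $f_0$ is a multiple of $\mathbf{1}$, and its covariance matrix is $\sigma_1^2\Pi+\sigma_2^2(I_p-\Pi)$ for some $\sigma_1,\sigma_2>0$. Put
\[
\hat\sigma_1:=\|\Pi(X_1-X_2)\|,\qquad\hat\sigma_2:=|X_{11}-X_{12}|.
\]
Each $\hat\sigma_j$ is the modulus of a centred log-concave random variable with variance $2\sigma_j^2$. By the density bound above and Chebyshev's inequality, with probability at least $1-C\epsilon$ we have $\hat\sigma_j/\sigma_j\in[\epsilon,1/\epsilon]$ for $j=1,2$, and $\|\Pi(X_1-\E X_1)\|\le\sigma_1/\epsilon$. The affine map
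\[
x\mapsto\{\hat\sigma_1^{-1}\Pi+\hat\sigma_2^{-1}(I_p-\Pi)\}(x-\Pi X_1)
\]
commutes with permutations. On the event above, Proposition~\ref{Prop:Basic}(i) shows that it transforms $f_0$ into an element of $\mathcal{S}_p(L)$, where $L:=Cp/\epsilon^2$. Moreover,
\[
\log(ep)\log L\lesssim p^{1/5}\epsilon^{-1/5}=\epsilon^{1/5}\log(en).
\]
Since $\epsilon$ is small, we may apply Proposition~\ref{Prop:Oracle} to the images of $X_3,\ldots,X_n$, conditionally on $X_1$ and $X_2$, and transform the estimate back. The $L_1$ distance is affine invariant and at most $2$, so the risk is at most $C\epsilon$.

\emph{Lower bound.} If $p$ is bounded by a universal constant, then so is $n$, and the bound follows from Le Cam's two-point method applied to the uniform densities on $[-1,1]^p$ and $[-2,2]^p$. By~\eqref{Eq:Range}, we may therefore assume that
\[
k:=\bigl\lceil\max\{p^{1/5},128\log(2n)\}\bigr\rceil\le p/8.
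\]

We first construct a family of symmetric norms. Let $b:=\lfloor p/k\rfloor\ge8$ and $\psi(t):=\sin^3(2\pi t)\mathbf{1}_{[0,1]}(t)$. For $v\in[-1,1]^k$ and $t\in[0,1]$, put
\[
w_v(t):=t(3-t)\biggl\{1+\frac{c_0}{k^2}\sum_{j=1}^kv_j\psi\Bigl(\frac{pt}b-j+1\Bigr)\biggr\}.
\]
The function $\psi$ is twice continuously differentiable, at most one summand is non-zero at any point, and $p/b\le2k$. We can therefore fix a universal $c_0\in(0,1/128]$ such that every $w_v$ is concave and strictly increasing. Let $x_1^*\ge\cdots\ge x_p^*$ be the ordered values of $|x_1|,\ldots,|x_p|$, and let $x_{p+1}^*:=0$. Then
\[
N_v(x):=\sum_{i=1}^pw_v(i/p)(x_i^*-x_{i+1}^*)=\sum_{i=1}^p\bigl\{w_v(i/p)-w_v((i-1)/p)\bigr\}x_i^*
\]
is a symmetric norm, because the weights in the second sum are positive and decreasing.

For $x\ne0$, put $\theta_i:=w_0(i/p)(x_i^*-x_{i+1}^*)/N_0(x)$. The map $x\mapsto(N_0(x),\theta)$ sends Lebesgue measure to a multiple of $t^{p-1}\,dt\otimes Q$, where $Q$ is the uniform distribution on the probability simplex. Define
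\[
\rho^2:=\sum_{i=1}^b\psi^2(i/b)=\frac{5b}{16},\qquad\zeta_j:=\frac p\rho\sum_{i=1}^b\psi(i/b)\,\theta_{(j-1)b+i},\qquad\eta:=\frac{c_0\rho}{k^2}.
\]
Then
\begin{equation}\label{Eq:Norms}
N_v=N_0\,(1+\eta\,v^\top\zeta/p),\qquad\eta\|\zeta\|_1/p\le c_0,\qquad\eta\le c_0,
\end{equation}
and $\eta\asymp p^{1/2}k^{-5/2}\asymp\epsilon_{n,p}$.

From now on, $v\in\{-1,1\}^k$. Let $A_v:=\{\theta:\|\zeta\|_1-v^\top\zeta\le k/32\}$. We claim that
\begin{equation}\label{Eq:Small}
Q(A_v)\le2e^{-k/32}\quad\text{and}\quad\E_Q\|\zeta\|_1\le k.
\end{equation}
To see this, write $\theta_i=E_i/W$, where the $E_i$ are independent standard exponential variables and $W:=\sum_iE_i$ is independent of $\theta$. The variables $\xi_j:=W\zeta_j/p$ are independent and log-concave with variance $1$, and they are symmetric because $\psi(1-t)=-\psi(t)$. Hence $\E_Q\|\zeta\|_1=\E\|\xi\|_1\le k$ and $\PP(v_j\xi_j\le-1/4)\ge1/4$. By Hoeffding's inequality, with probability at least $1-e^{-k/32}$ more than $k/8$ indices satisfy $v_j\xi_j\le-1/4$, in which case $\|\xi\|_1-v^\top\xi>k/16$. Since $\PP(W>2p)\le(2/e)^p\le e^{-k/32}$, the claim follows.

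For a vector $\gamma=(\gamma_v)$ of $2^k$ non-negative numbers, put $M_\gamma:=\max_v(v^\top\zeta+\gamma_v)\ge\|\zeta\|_1$. Let $K_\gamma$ be the unit ball of the symmetric norm
\[
\max_v(N_v+\eta\gamma_vN_0/p)=N_0\,(1+\eta M_\gamma/p),
\]
and let $P_\gamma$ be the uniform distribution on $K_\gamma$, with density $g_\gamma\in\mathcal{U}_p$. Under $P_\gamma$, the variable $\|X\|_{K_\gamma}^p$ is uniform on $[0,1]$ and independent of $\theta$. The density of $\theta$ with respect to $Q$ is proportional to $(1+\eta M_\gamma/p)^{-p}$, which lies in $[e^{-\eta M_\gamma},1]$. Let $\Gamma:=\{\gamma:\max_v\gamma_v\le k/64\}$. For $\gamma\in\Gamma$, Jensen's inequality and~\eqref{Eq:Small} show that the normalising constant is at least $e^{-2\eta k}\ge e^{-k/64}$. Therefore
\begin{equation}\label{Eq:Caps}
nP_\gamma(\theta\in A_v)\le2ne^{-k/64}\le e^{-k/128}\le1/2.
\end{equation}
Let $\gamma^v$ be obtained from $\gamma$ by adding $1/128$ to $\gamma_v$. For $\gamma\in\Gamma$, we have $K_{\gamma^v}\subseteq K_\gamma$ and $K_\gamma\setminus K_{\gamma^v}\subseteq\{\theta\in A_v\}$. It follows from~\eqref{Eq:Caps} that, as measures,
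\begin{equation}\label{Eq:Dominate}
P_\gamma^{\otimes n}\ge P_\gamma(K_{\gamma^v})^nP_{\gamma^v}^{\otimes n}\ge\tfrac12P_{\gamma^v}^{\otimes n}.
\end{equation}

Let $\pi$ be the prior under which the $\gamma_v$ are independent and exponential with rate $128$. Then $\pi(\Gamma)\ge1-2^ke^{-2k}\ge1/2$. Fix an estimator $\tilde f_n$, and put $\ell(x,\gamma):=\E_\gamma\{\tilde f_n^{1/2}(x)-g_\gamma^{1/2}(x)\}^2$. For fixed $x\ne0$ and $\pi$-almost every $\gamma$, the maximum defining $M_\gamma$ is attained at a unique $v$, and we set $\Phi_x(\gamma):=\gamma^v$. The map $\Phi_x$ preserves the maximiser, so it is injective. It is piecewise a translation, and it divides the prior density by $e$. Hence
\begin{equation}\label{Eq:Shift}
\int\ell\bigl(x,\Phi_x(\gamma)\bigr)\,d\pi(\gamma)\le e\int\ell(x,\gamma)\,d\pi(\gamma).
\end{equation}
Let $B_\gamma:=\{x\in K_\gamma:x\notin K_{\Phi_x(\gamma)}\}$. If $\gamma\in\Gamma$ and $x\in B_\gamma$, then $g_{\Phi_x(\gamma)}(x)=0$. So~\eqref{Eq:Dominate} and the inequality $(s-t)^2+s^2\ge t^2/2$ give
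\[
\ell(x,\gamma)+\ell\bigl(x,\Phi_x(\gamma)\bigr)\ge g_\gamma(x)/4.
\]
Passing from $\gamma$ to $\Phi_x(\gamma)$ increases the value of $M_\gamma$ at $x$ by exactly $1/128$, and $1+\eta(M_\gamma+1/128)/p\le2$ for $\gamma\in\Gamma$. Thus
\[
P_\gamma(B_\gamma)\ge P_\gamma\Bigl(\|X\|_{K_\gamma}>1-\frac{\eta}{256p}\Bigr)\ge1-e^{-\eta/256}
\]
for almost every $\gamma\in\Gamma$. Integrating over $x$ and $\gamma$, and using~\eqref{Eq:Shift}, we conclude that
\[
(1+e)\int\E_\gamma\dH^2(\tilde f_n,g_\gamma)\,d\pi(\gamma)\ge\frac14\int_\Gamma P_\gamma(B_\gamma)\,d\pi(\gamma)\gtrsim\eta\asymp\epsilon_{n,p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:MLE}]
Let $X\sim f_0$ be independent of the data, and put $u:=\PP(X\notin C_n)$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E\dH^2(\hat f_n,f_0)\ge2-2(1-u)^{1/2}\ge u.
\]
For any $f_0\in\mathcal{U}_p$, we have $u\ge\PP(\|X\|>\max_i\|X_i\|)=1/(n+1)$, which deals with bounded $p$. Otherwise, use the preceding construction, and let $f_0$ be uniform on the body $K$ corresponding to $\gamma=0$. Given $X$, choose $v$ with $N_v(X)=\|X\|_K$. By~\eqref{Eq:Caps}, with conditional probability at least $1-e^{-k/128}\ge1/2$, no observation has $\theta\in A_v$. On this event,~\eqref{Eq:Norms} gives
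\[
N_v(X_i)\le\frac{1+\eta\,v^\top\zeta(X_i)/p}{1+\eta\|\zeta(X_i)\|_1/p}\le1-\frac{\eta k}{64p}\qquad\text{for all }i\in[n].
\]
As $N_v$ is a symmetric norm, the same bound holds throughout $C_n$. Since $\|X\|_K^p$ is uniform on $[0,1]$, we obtain
\[
u\ge(1-e^{-k/128})(1-e^{-\eta k/64}).
\]
Both assertions follow, because $k\ge p^{1/5}$ and $\eta k\asymp\min\{p^{1/5},p^{1/2}/\log^{3/2}(en)\}$.
\end{proof}

\section{Auxiliary lemmas}

\subsection{Uniform variables conditioned on their sum}

For $\sigma\in[0,d]$, let $Q_{d,\sigma}$ be the uniform distribution on $\{u\in[0,1]^d:\sum_iu_i=\sigma\}$. We use two known facts about independent random variables with log-concave densities. First, the conditional expectation of a coordinatewise increasing function, given the sum, is increasing in the sum \citep{Efr}. Second, the variables are negatively associated given their sum \citep{JP}. The second fact implies that, if $\xi\sim Q_{d,\sigma}$ and $\varphi:[0,1]\to[0,1]$ is monotone, then $\E\exp\{t\sum_i\varphi(\xi_i)\}\le\prod_i\E\exp\{t\varphi(\xi_i)\}$ for all $t\in\R$. Hoeffding's inequality therefore applies to $\sum_i\varphi(\xi_i)$.

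\begin{lemma}\label{Lem:Efron}
There is a coordinatewise increasing process $(U(\sigma))_{\sigma\in[0,d]}$ with $U(\sigma)\sim Q_{d,\sigma}$. For $\mu_1,\mu_2>0$ and $\tau_j\in[0,d\mu_j]$, it satisfies
\begin{equation}\label{Eq:Lipschitz}
\|\mu_1U(\tau_1/\mu_1)-\mu_2U(\tau_2/\mu_2)\|_1\le2d|\mu_1-\mu_2|+|\tau_1-\tau_2|.
\end{equation}
\end{lemma}

\begin{proof}
By Efron's theorem and that of \citet{Str}, any two of the distributions $Q_{d,\sigma}$ have a coordinatewise ordered coupling. Gluing gives such a coupling for finitely many values of $\sigma$, and weak compactness gives one for all rational $\sigma$. Monotonicity implies that $\|U(\sigma)-U(\sigma')\|_1=|\sigma-\sigma'|$, so $U$ extends continuously to $[0,d]$. Its marginals are correct because $Q_{d,\sigma}$ is weakly continuous in $\sigma$. The left-hand side of~\eqref{Eq:Lipschitz} is at most
\[
|\mu_1-\mu_2|\frac{\tau_1}{\mu_1}+\mu_2\Bigl|\frac{\tau_1}{\mu_1}-\frac{\tau_2}{\mu_2}\Bigr|\le2|\mu_1-\mu_2|\frac{\tau_1}{\mu_1}+|\tau_1-\tau_2|.\qedhere
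\]
\end{proof}

\begin{lemma}\label{Lem:Tail}
Let $d=d_1+d_2+1\ge2$ with $|d_1-d_2|\le1$, and let $\xi\sim Q_{d,\sigma}$ with $0<\sigma<d$. Put $\mu:=\xi_{(d_1+1)}$, $\tau:=\sum_{j\le d_1}\xi_{(j)}$ and $Z:=d^{-1/2}(d\mu,\tau)$. There is a universal constant $C_0$ such that
\begin{equation}\label{Eq:Tail}
\PP(\|Z-\E Z\|\ge t)\le C_0e^{-t^2/C_0}\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
The density $g$ of $\xi_1$ is log-concave and supported in $[0,1]$. Let $G$ be its distribution function and $\mu_0$ its median. Since $g\circ G^{-1}$ is concave and non-negative, $g(\mu_0)\ge\|g\|_\infty/2\ge1/2$. Log-concavity of $1-G$ then gives $1-G(\mu_0+s)\le e^{-s}/2\le1/2-s/4$ for $s\in[0,1]$. If $\mu>\mu_0+s$, then at most $d_1\le d/2$ coordinates are less than or equal to $\mu_0+s$. By Hoeffding's inequality, this has probability at most $e^{-ds^2/8}$. The lower tail is treated in the same way, so $\PP(|\mu-\mu_0|>s)\le2e^{-ds^2/8}$ for all $s>0$.

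The function $\chi(y):=\sum_i\min(\xi_i,y)-(d-d_1)y$ is $d$-Lipschitz, and $\chi(\mu)=\tau$. Thus $|\tau-\chi(\mu_0)|\le d|\mu-\mu_0|$. Hoeffding's inequality also gives $\PP(|\chi(\mu_0)-\E\chi(\mu_0)|>td^{1/2})\le2e^{-2t^2}$. Hence $Z$ has sub-Gaussian tails about a fixed vector, with universal constants, and so also about its mean.
\end{proof}

\subsection{A quadratic form in the plane}

\begin{lemma}\label{Lem:Planar}
Let $\nu$ be a log-concave distribution on $\R^2$, possibly supported on a line, that satisfies~\eqref{Eq:Tail}, and let $a>0$. There are an orthonormal basis $(e_i)$ of $L_2(\nu)$ and numbers $\beta_i\ge0$ such that the form $\cE_{\nu,a}(\varphi):=\sum_i\beta_i\langle\varphi,e_i\rangle^2$ has the following properties.

(i) $\log\sum_ie^{-\beta_i}\lesssim h(a)$.

(ii) If $\varphi$ is bounded and Lipschitz on the support of $\nu$, with local Lipschitz constant $|\nabla\varphi|$, then
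\[
\cE_{\nu,a}(\varphi)\lesssim\frac{h(a)}a\|\varphi\|_\infty\int|\nabla\varphi|\,d\nu.
\]
\end{lemma}

\begin{proof}
Translate $\nu$ to have mean zero. Let $\mathcal{P}_0$ be the partition whose only cell is $O_0:=\R^2$. For $j\ge1$, let $\mathcal{P}_j$ consist of the dyadic squares of side $2^{-j}$ in $[-2^j,2^j)^2$, together with the complement $O_j$ of their union. These partitions are nested, they generate the Borel $\sigma$-algebra, and $|\mathcal{P}_j|\le5\cdot16^j$. Let $P_j$ denote conditional expectation given $\mathcal{P}_j$. We claim that
\begin{equation}\label{Eq:Jackson}
\int|\varphi-P_j\varphi|\,d\nu\lesssim2^{-j}\int|\nabla\varphi|\,d\nu.
\end{equation}

We use the following inequality of \citet{Bob}. For any log-concave distribution $\nu'$, with boundary measure $\nu'^+$, any point $z_0$, any $r>0$ and any Borel set $A$ with $\nu'(A)=u$,
\begin{equation}\label{Eq:Bobkov}
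2r\,\nu'^+(A)\ge u\log\frac1u+(1-u)\log\frac1{1-u}+\log\nu'\{z:\|z-z_0\|\le r\}.
\end{equation}
Applied to $\nu$ conditioned on a square $B\in\mathcal{P}_j$, this gives $\nu'^+(A)\gtrsim2^ju$ for $u\le1/2$. By the co-area formula, $\int_B|\varphi-P_j\varphi|\,d\nu\lesssim2^{-j}\int_B|\nabla\varphi|\,d\nu$.

For the remaining cell, apply~\eqref{Eq:Bobkov} to $\nu$ itself, with $z_0=0$ and $r=C\log^{1/2}(1/u)$. By~\eqref{Eq:Tail}, we can choose $C$ so that the last term is at least $-u/3$. This gives $\nu^+(A)\gtrsim u\log^{1/2}(1/u)$ for $u=\nu(A)\le1/2$. Now $\nu(O_j)\le Ce^{-c4^j}$. If $u\le\nu(O_j)^{1/2}$, then $\log(1/u)\gtrsim4^j$; otherwise, $\nu(O_j)\le u\,\nu(O_j)^{1/2}\lesssim2^{-j}u$. In both cases $\nu(A\cap O_j)\lesssim2^{-j}\nu^+(A)$. Let $M$ be a median of $\varphi$, and apply this bound to the super-level sets of $(\varphi-M)_+$ and $(\varphi-M)_-$. The co-area formula gives
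\[
\int_{O_j}|\varphi-P_j\varphi|\,d\nu\le2\int_{O_j}|\varphi-M|\,d\nu\lesssim2^{-j}\int|\nabla\varphi|\,d\nu,
\]
which completes the proof of~\eqref{Eq:Jackson}.

Now define
\[
\cE_{\nu,a}(\varphi):=\sum_{j\ge0}w_j\|\varphi-P_j\varphi\|_{L_2(\nu)}^2,\qquad w_j:=3\cdot\mathbf{1}_{\{2^j\ge a\}}+a^{-1/4}\mathbf{1}_{\{j=0,\,a<1\}}.
\]
Since $\sum_jw_j2^{-j}\lesssim h(a)/a$, part (ii) follows from~\eqref{Eq:Jackson}. The form is diagonal, with eigenvalue $0$ on the constants and eigenvalue $w_0+\cdots+w_{j-1}$ on the range of $P_j-P_{j-1}$. Hence
\[
\sum_ie^{-\beta_i}\le1+5\sum_{j\ge1}16^je^{-(w_0+\cdots+w_{j-1})}.
\]
As $e^3>16$, the right-hand side is at most $1+C\exp(-a^{-1/4})\le1+Ca^{3/4}$ when $a<1$, and at most $C\exp(3\lceil\log_2a\rceil)$ when $a\ge1$. This proves (i).
\end{proof}

\subsection{A chain rule for von Neumann entropy}

For a positive semi-definite matrix or trace class operator $A$, define
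\begin{equation}\label{Eq:VN}
S(A):=-\tr(A\log A)+(\tr A)\log(\tr A),
\end{equation}
with $0\log0:=0$. This is positively homogeneous, and it vanishes when $A$ has rank at most one. For positive operators of trace one on a tensor product of separable Hilbert spaces, the relative entropy $D(A\|B):=\tr\{A(\log A-\log B)\}$ does not increase when a partial trace is applied to both arguments \citep{Lin}. Inequality~\eqref{Eq:Holevo} below is the resulting standard bound on the Holevo quantity; see \citet{RFZ} for related bounds.

\begin{lemma}\label{Lem:Chain}
Let $\nu$ and $Q$ be probability measures on standard Borel spaces. Let $(e_i)$ be an orthonormal basis of $L_2(\nu)$, and let $\cE_0(\varphi):=\sum_i\beta_i\langle\varphi,e_i\rangle^2$, where $\beta_i\ge0$. Given $\Psi\in L_2(\nu\otimes Q;\R^N)$, put $A_z:=\int\Psi(z,\omega)\Psi(z,\omega)^\top dQ(\omega)$ and $A:=\int A_z\,d\nu(z)$. Then
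\[
S(A)-\int S(A_z)\,d\nu(z)\le(\tr A)\log\sum_ie^{-\beta_i}+\sum_{j=1}^N\int\cE_0\bigl(\Psi_j(\cdot,\omega)\bigr)\,dQ(\omega).
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $\tr A=1$. Regard $\psi_z:=\Psi(z,\cdot)$ as an element of $\mathcal{H}:=\R^N\otimes L_2(Q)$, and let $B_z$ be the operator $\langle\psi_z,\cdot\rangle\psi_z$ on $\mathcal{H}$. Put $B:=\int B_z\,d\nu(z)$ and $t_z:=\|\psi_z\|^2$. The partial traces of $B_z$ and $B$ over $L_2(Q)$ are $A_z$ and $A$. Since $B_z$ has rank at most one,
\begin{equation}\label{Eq:Holevo}
S(A)-\int S(A_z)\,d\nu=\int t_zD(A_z/t_z\|A)\,d\nu\le\int t_zD(B_z/t_z\|B)\,d\nu=S(B).
\end{equation}
We have $B=WW^*$, where $W:L_2(\nu)\to\mathcal{H}$ is given by $W\varphi:=\int\varphi(z)\psi_z\,d\nu(z)$. Thus $B$ and $W^*W$ have the same non-zero eigenvalues. The diagonal entries of $W^*W$ in the basis $(e_i)$ are
\[
q_i:=\|We_i\|^2=\sum_{j=1}^N\int\langle\Psi_j(\cdot,\omega),e_i\rangle^2\,dQ(\omega),
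\]
and they sum to one. Concavity of $t\mapsto-t\log t$, followed by Jensen's inequality for the logarithm, gives
\[
S(B)=S(W^*W)\le-\sum_iq_i\log q_i\le\log\sum_ie^{-\beta_i}+\sum_i\beta_iq_i,
\]
which is the required bound.
\end{proof}

\end{document}
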